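\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathcal{F}}}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\M}{{\mathcal{M}}}

\begin{document}

\title[Contraction-minimal partial triangulations]{Tubes and contraction-minimal partial triangulations of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{MSC2020 {\it Mathematics Subject Classification.} 05C10, 52C25. December 2026.}

\begin{abstract}
Power has shown that a compact connected 2-manifold carries only finitely many partial triangulations that are contraction-minimal subject to higher genus girth inequalities, or subject to being $(3,6)$-tight or $(3,3)$-tight. A short proof is given, based on Euler's formula and the pigeonhole principle. Every large partial triangulation contains a long triangulated tube, and a long tube contains an edge whose contraction respects all the constraints. No induction on the genus is needed, and the Barnette-Edelson theorem is obtained along the way.
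\end{abstract}

\maketitle

\section{Introduction}

This note gives a short self-contained proof of a finiteness theorem of Power \cite{pow} from 2023.

\begin{thm}\label{t:main}
Let $\M$ be a compact connected 2-manifold of genus $\gamma$ and let $\alpha$ be an integer. Each of the families $\G_\gamma(\M,\alpha)$, $\G_{\rm pl}(\M,\alpha)$ and, for $\alpha\leq 6$, $\F(\M,\alpha)$, has finitely many contraction-minimal members.
\end{thm}

The three families, defined in Section \ref{s:counts}, consist of cellularly embedded graphs with $3v-e=\alpha$. Their members are required, respectively, to satisfy the higher genus girth inequalities, to satisfy the planar girth inequalities, and to be $(3,\alpha)$-tight. The assertion for $\G_\gamma(\M,\alpha)$ is the main theorem of \cite{pow}, Theorem 6.5 there, and the other two assertions contain Theorems 4.1 and 6.6 of that paper.

The proof in \cite{pow} counts the obstructions to contraction. Vertex degrees are bounded by means of a path lemma of Fisk and Mohar and a genus bound for nonhomotopic loops. Critical patches and critical superfaces are bounded by inductions on path length, on the number of nontriangular faces and on the genus. A colouring argument then counts the critical walks, and a cutting and capping induction counts the essential 3-cycles. Here we count no obstructions. We find one configuration that occurs in every large graph, and show that it can always be reduced.

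\medskip

\noindent\emph{Proof scheme.} Each constraint is a lower bound for $3v-e$ on the complement of a region, and a region violating it has a short boundary (Section \ref{s:counts}). A large graph contains a long triangulated tube (Section \ref{s:tubes}). In the middle of the tube we contract an edge that lies on no shortest cycle around the tube. If this creates a violating region then its short boundary misses a cross-section of the tube on either side of the edge. Replacing the part between these cross-sections gives a violating region in the original graph (Section \ref{s:contraction}).

\medskip

Throughout, $\M$ is a compact connected surface without boundary, orientable or not, and $G\subset\M$ is a finite simple graph, with at least 3 vertices, whose faces are open discs. For a graph $H$ put $f(H)=3|V(H)|-|E(H)|$. An edge $e$ of $G$ is \emph{contractible} if it lies on two facial 3-cycles and on no other 3-cycle. Shrinking $e$ to a vertex, and its two faces to edges, then gives a simple cellular graph $G/e$ with $f(G/e)=f(G)$. A member $G$ of a family is \emph{contraction-minimal} if no such $G/e$ is in the family. Embedded graphs are counted up to homeomorphism, so our task is to bound the number of vertices.

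Theorem \ref{t:main} is modelled on the theorem of Barnette and Edelson \cite{bar-ede-1}, \cite{bar-ede-2} for triangulations. Its interest for bar-joint frameworks comes from Whiteley's result \cite{whi} that the inverse of a contraction preserves generic rigidity in three dimensions. Girth inequalities originate in Cruickshank, Kitson and Power \cite{cru-kit-pow}, where one also finds the idea of filling in a triangulated part of a subgraph without increasing $f$.

The closest precedent for our method is work of Hern\'andez-V\'elez, Salazar and Thomas \cite{her-sal-tho} on crossing-critical graphs. They prove that a large plane triangulation has many nested cycles that pairwise meet in a fixed set of at most 2 vertices. They apply this, after triangulating a bounded number of faces, by selecting an undisturbed cycle on each side of a middle edge and replacing what lies between. Lemma \ref{l:tube} is a version of their theorem for general surfaces, proved by breadth-first search in place of tree-decompositions.

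Exchanges between shortest cycles, as in Lemma \ref{l:edge}, occur in \cite[Lemma 3.10]{pow} and belong to the theory of $k$-minimal triangulations. For this theory see Malni\v c and Nedela \cite{mal-ned}, Juvan, Malni\v c and Mohar \cite{juv-mal-moh}, Gao, Richter and Seymour \cite{gao-ric-sey}, and Section 5.4 of Mohar and Thomassen \cite{moh-tho}. Bounds that are linear in the genus are known for minimal triangulations \cite{jor-woo} and for $k$-minimal triangulations of orientable surfaces \cite{del-fon-mes}. The bound given by our proof is effective but very much larger. None of these results is used below.

\section{Girth inequalities and sparsity counts}\label{s:counts}

Regard $\M$ as a cell complex whose cells are the vertices, edges and faces of $G$. For a subcomplex $K$ write $f(K)$ for the value of $f$ on its graph, and for a face $F$ write $|F|$ for the length of its boundary walk. Note that $|F|\geq 3$.

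A \emph{region} of $G$ is a face $U$ of a nonempty subgraph that has no vertex of degree 0 or 1. Its complement $U^c=\M\setminus U$ is a subcomplex. Let $|\partial U|$ be the total length of the boundary walks $d_1,\dots,d_s$ of $U$. The reduced genus $g_r(U)$ is given by $\chi(U)=2-2g_r(U)-s$. We have $\chi(U)\leq 1$, with equality only for an open disc. A region $U$ is \emph{balanced} if the interior of $U^c$ is nonempty and connected. The balanced regions are the balanced superfaces of \cite{pow}.

\begin{lemma}\label{l:euler}
If $f(G)=\alpha$ and $U$ is a region of $G$ then
\begin{gather}
\sum_F(|F|-3)=\alpha-3\chi(\M),\label{e:faces}\\
f(U^c)-\alpha=|\partial U|-3\chi(U)-\sum_{F\subseteq U}(|F|-3).\label{e:region}
\end{gather}
In particular, $|\partial U|\leq f(U^c)+3-3\chi(\M)$.
\end{lemma}

\begin{proof}
Let $(K,b)$ be $(\M,0)$ or $(U^c,|\partial U|)$. Counting the sides of edges gives $2|E(K)|=b+\sum_{F\subseteq K}|F|$, and so
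\[
f(K)=3\chi(K)+b+\sum_{F\subseteq K}(|F|-3).
\]
All three assertions follow, since $\chi(U^c)=\chi(\M)-\chi(U)$.
\end{proof}

Fix an integer $\beta$. By \eqref{e:region}, the \emph{girth inequality}
\[
\sum_{k=1}^s(|d_k|-3)\geq\sum_{F\subseteq U}(|F|-3)-6(g_r(U)+s-1)-(\alpha-\beta)
\]
is equivalent to
\begin{equation}\label{e:girth}
f(U^c)\geq\beta.
\end{equation}

\begin{definition}
Let $f(G)=\alpha$.

(i) $G$ is in $\G_\gamma(\M,\alpha)$ if every balanced region satisfies the girth inequality.

(ii) $G$ is in $\G_{\rm pl}(\M,\alpha)$ if every region that is an open disc satisfies the girth inequality with $\beta=\alpha$.

(iii) For $\alpha\leq 6$, $G$ is in $\F(\M,\alpha)$, or is \emph{$(3,\alpha)$-tight}, if $f(H)\geq\alpha$ for every subgraph $H$ with at least 3 vertices.
\end{definition}

The inequality for (i) is displayed in \cite[Definition 5.2]{pow} with $\beta=6$, while the sparsity form in \cite[Lemma 5.1(i)]{pow} has $\beta=\alpha$. We allow any fixed $\beta$ and so cover both readings.

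The next lemma, a variant of a theorem of Shakir \cite[Theorem 5.6]{pow}, puts the third family in the same form as the other two.

\begin{lemma}\label{l:tight}
Let $f(G)=\alpha\leq 6$. Then $G$ is $(3,\alpha)$-tight if and only if $f(U^c)\geq\alpha$ for every region $U$.
\end{lemma}

\begin{proof}
Necessity is clear. Let $H$ be a subgraph with at least 3 vertices and $f(H)<\alpha$. It is not a forest. Deleting a vertex of degree 0 or 1 lowers $f$, so we may assume that there are none. Each vertex or edge of $G$ that is not in $H$ lies in exactly one face $U$ of $H$. Thus $f(H)-\alpha=\sum_U(f(U^c)-\alpha)$, and some term of this sum is negative.
\end{proof}

We shall construct regions by \emph{pruning}. Suppose that a subcomplex $K$ contains a cycle and has a nonempty connected complement. As long as some boundary vertex of $K$ has degree 0 or 1 in $K$, delete it, together with its edge if it has one. Each deletion lowers $f(K)$, leaves the interior of $K$ unchanged, and fills a puncture or a slit in the complement. At the end the complement is a region, and it is an open disc if it was one at the start.

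\section{Tubes in partial triangulations}\label{s:tubes}

\begin{definition}
A \emph{tube} in $G$ is a union $A$ of closed triangular faces that has one of the following forms.

(i) An annulus, bounded by two disjoint cycles.

(ii) A pinched annulus, bounded by two cycles with one common vertex.

(iii) A disc, bounded by two paths with the same endpoints, where these endpoints are not joined by an edge of $A$.

The two cycles or paths are the \emph{rims} of $A$. Their common vertices are the \emph{poles}, and $Z$ denotes the set of poles.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\fill[gray!20,even odd rule] (0,0) circle (1.2) (0,0) circle (0.45);
\foreach \r in {0.45,0.7,0.95,1.2} \draw (0,0) circle (\r);
\begin{scope}[xshift=3.8cm]
\fill[gray!20,even odd rule] (0,0) circle (1.2) (0,-0.75) circle (0.45);
\foreach \r in {0.45,0.7,0.95,1.2} \draw (0,\r-1.2) circle (\r);
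\fill (0,-1.2) circle (2pt);
\end{scope}
\begin{scope}[xshift=7.6cm]
\fill[gray!20] (0,-1.2) .. controls (1.5,0) .. (0,1.2) .. controls (-1.5,0) .. (0,-1.2);
\foreach \x in {-1.5,-0.5,0.5,1.5} \draw (0,-1.2) .. controls (\x,0) .. (0,1.2);
\fill (0,-1.2) circle (2pt) (0,1.2) circle (2pt);
\end{scope}
\end{tikzpicture}
\caption{Tubes with 0, 1 and 2 poles, each with 4 parallel strands.}
\end{figure}

To treat the three forms together, draw $A$ in the sphere and, in case (iii), join the poles by an auxiliary edge outside $A$. This gives a simple plane graph $\hat A$ whose faces are the triangles of $A$ and two further faces, the \emph{caps}. A \emph{strand} is a cycle of $\hat A$ that separates the caps. Every strand contains $Z$, and contains the auxiliary edge if there is one. We omit this edge when viewing a strand $C$ as a subset of $\M$, but count it in the length $|C|$. The \emph{girth} of $A$ is the least length of a strand. Strands are \emph{parallel} if any two of them meet only in $Z$. Parallel strands occur in a linear order, and any two of them are the rims of a subtube.

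\begin{lemma}\label{l:tube}
Given $\M$, $\alpha$ and $m\geq 2$, every $G\subset\M$ with $f(G)=\alpha$ and sufficiently many vertices contains a tube with $m$ parallel strands.
\end{lemma}

\begin{proof}
In this proof \emph{bounded} means bounded in terms of $\M$ and $\alpha$. Put a vertex in each nontriangular face and join it to every corner of the face. The resulting graph $T$ may have multiple edges, but it has no loops and its faces are triangles. By \eqref{e:faces} the number of new faces is bounded. The neighbours of any vertex $p$ lie on a closed walk that avoids $p$, so $T-p$ is connected. Fix a large integer $n$.

\medskip

\noindent\emph{Step 1. If $T$ is large enough then there are a set $Z$ of at most 2 vertices, $n$ curves in $T$ any two of which meet exactly in $Z$, and an arc $P$ in $\M\setminus Z$ that meets each curve once and crosses it. The curves are cycles if $|Z|\leq 1$, and paths between the points of $Z$ if $|Z|=2$.}

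\medskip

Suppose first that some $T-p$ contains a shortest path $P=x_0x_1\dots x_{2n+1}$. Let $\rho$ be the distance from $x_0$ in $T-p$, with $\rho(p)=\infty$. For $1\leq i\leq 2n$, let $W_i$ be the set of faces having a vertex with $\rho<i$, and let $E_i$ be the set of edges with a face of $W_i$ on exactly one side. Every vertex meets an even number of edges of $E_i$, so $E_i$ splits into cycles. Each vertex of these cycles is $p$ or has $\rho=i$. The faces at $x_{i-1}x_i$ are in $W_i$ and those at $x_ix_{i+1}$ are not, so an odd number of edges of $E_i$ leave $x_i$ on each side of $P$. Hence one of the cycles crosses $P$ at $x_i$. Of the $2n$ cycles found in this way, either $n$ contain $p$ or $n$ avoid $p$, and these are the required curves.

Otherwise every $T-p$ has a breadth-first spanning tree of depth at most $2n$. A rooted tree of this depth with more than $k^{2n}$ vertices has a vertex with at least $k$ children. So, if $T$ is large, some vertex $p$ has more than $n^{2n}$ neighbours. In the tree for $T-p$ keep only the paths from the root to these neighbours. Some vertex $q$ still has $n$ children, and this gives $n$ internally disjoint paths from $q$ to $p$. Take $Z=\{p,q\}$ and let $P$ be a small arc around $p$.

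\medskip

\noindent\emph{Step 2. If $n$ is large enough then $m$ of the curves are strands of a tube in $G$.}

\medskip

Remove a very small open disc about each point of $Z$. In the resulting surface $\Sigma$ the curves are disjoint circles or disjoint arcs. Discard the one-sided circles, of which there are at most $2-\chi(\M)$, and cut $\Sigma$ along the remaining curves. For a piece $R$, let $s(R)$ be the number of sides of curves on its boundary. Put $\delta(R)=\chi(R)$ in the case of circles and $\delta(R)=2\chi(R)-s(R)$ in the case of arcs. Then
\[
\delta(R)\leq 2-s(R),\qquad \sum_R\delta(R)\in\{\chi(\Sigma),2\chi(\Sigma)\}.
\]

The arc $P$ visits every piece. So each piece that contains no endpoint of $P$ has $s(R)\geq 2$ and $\delta(R)\leq 0$. Call such a piece a \emph{band} if $\delta(R)=0$. A band is an annulus or a rectangle between two curves that are consecutive along $P$. By the displayed relations, the number of other pieces is bounded, and so is the sum of their values $s(R)$. Thus $P$ runs through a band between all but a bounded number of pairs of consecutive curves. Also, only a bounded number of bands meet a new face or an edge joining two points of $Z$. For large $n$ there are therefore $m-1$ consecutive bands that meet neither. Their union, with the removed sectors at $Z$ restored, is the required tube.
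\end{proof}

\begin{lemma}\label{l:taut}
Let $L\geq 1$ and $N\geq 2$. A tube with $N^L$ parallel strands contains a tube, of girth $\ell$ say, with $N$ parallel strands, including its rims, such that either $\ell>L$ or all $N$ of these strands have length $\ell$.
\end{lemma}

\begin{proof}
Divide the strands into $N$ equal blocks of consecutive strands, and consider the subtubes that the blocks span. If each has the same girth as the whole tube, choose a shortest strand in each, and take the tube spanned by these. If not, pass to a subtube of larger girth and repeat. After $L-1$ such passes there remain $N$ strands, in a tube of girth greater than $L$.
\end{proof}

\section{Contractible edges and contraction-minimal graphs}\label{s:contraction}

Fix $L\geq 1$ and suppose that $G$ contains a tube as in the conclusion of Lemma \ref{l:taut}, with girth $\ell$ and $N=2L+9$. Label the $N$ strands in order as $C_i$, for $|i|\leq L+4$, and let $A_k$ be the subtube with rims $C_{-k}$ and $C_k$. Note that, for $k<L+4$, the edges and faces at a vertex of $A_k\setminus Z$ all lie in $A_{k+1}$.

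\begin{lemma}\label{l:edge}
Some edge $e$ of $A_3$ is contractible and lies on no strand of length $\ell$.
\end{lemma}

\begin{proof}
Suppose first that some nonfacial 3-cycle bounds a disc in $A_3$. Take a minimal such disc and an edge $e$ inside it. Since $G$ is simple, $e$ has an endpoint inside the disc. So every 3-cycle through $e$ lies in the disc and, by minimality, is facial. A strand through $e$ crosses the disc by a path of length at least 2, and is shortened when this path is replaced by an edge of the bounding 3-cycle.

Now suppose that there is no such disc, and consider a face of $A_1$. Assume that each of its three edges lies on a strand of length $\ell$. Orient these strands to have winding number 1 about the caps. This orients the three edges, and two of them must form a directed path $x\to y\to z$. Concatenate their two strands at $y$ and replace $x\to y\to z$ by the edge $xz$. We obtain a closed walk of length $2\ell-1$ with winding number 2. This is impossible, since such a walk splits into cycles and doubled edges, and at least two of the cycles are strands.

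So some edge $e$ of the face lies on no strand of length $\ell$, and hence on no strand of length 3. A 3-cycle of $G$ through $e$ is a cycle of $\hat A_3$, where an edge between the poles is read as the auxiliary edge. As it is not a strand it bounds a disc in $A_3$, and so it is facial.
\end{proof}

Write $e=xy$, with $x\notin Z$, and draw $G/e$ by deleting $x$ and retriangulating its star with edges from $y$. Then $G$ and $G/e$ differ only in the interior of $A_4$. No new edge joins the poles, since $e$ lies on no strand of length 3, so our tube is also a tube of $G/e$. Each of its strands in $G/e$ comes from a strand in $G$ that either has the same length or has $e$ as its one additional edge. By the choice of $e$,
\begin{equation}\label{e:still}
\text{every strand in $G/e$ has length at least $\ell$.}
\end{equation}

\begin{prop}\label{p:transfer}
Let $U'$ be a region of $G/e$ with $|\partial U'|\leq L$, and let $K'$ be its complement. Then $G$ has a region $U$ with $f(U^c)\leq f(K')$. If $U'$ is balanced then $U$ may be chosen to be balanced, and if $U'$ is an open disc then $U$ may be chosen to be an open disc.
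\end{prop}

\begin{proof}
The boundary of $U'$ has at most $L$ vertices. So there are strands $C$ among $C_{-4},\dots,C_{-L-4}$ and $D$ among $C_4,\dots,C_{L+4}$ that do not meet it outside $Z$. Each of the connected sets $C\setminus Z$, $D\setminus Z$ lies either in the interior of $K'$ or in $U'$. Call the strand \emph{covered} or \emph{exposed} accordingly.

Let $A$ be the tube of $G$ with rims $C$ and $D$, and let $J=K'\cap A$, a subcomplex for $G/e$. We shall choose a subcomplex $B$ of $A$ that contains $J\cap Z$ and the covered rims, and has $f(B)\leq f(J)$. Then $K=(K'\setminus A)\cup B$ is a subcomplex for $G$, with
\[
f(K)=f(K')-f(J)+f(B)\leq f(K'),
\]
and $U$ will be obtained by pruning $K$.

\medskip

\noindent\emph{Case 1: $J$ contains a strand.} Take $B=A$. Let $\hat J$ be the plane graph of $J$, together with the auxiliary edge if there is one. The caps lie in distinct faces $F_C$, $F_D$ of $\hat J$. We claim that $|F_C|\geq|C|$. If $C$ is covered then $F_C$ is the cap itself. If $C$ is exposed then $F_C\cap A\subseteq U'$. The boundary of $F_C$ separates the caps, so it contains a strand $S$, and the vertices of $S$ lie on the boundary of $U'$. By \eqref{e:still}, $\ell\leq|S|\leq L$. The second alternative of Lemma \ref{l:taut} therefore holds, and $|C|=\ell\leq|S|\leq|F_C|$, as claimed. In the same way $|F_D|\geq|D|$. Euler's formula for the simple plane graphs $\hat J$ and $\hat A$ now gives
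\[
f(\hat J)\geq 6+\sum_{F}(|F|-3)\geq|F_C|+|F_D|\geq|C|+|D|=f(\hat A),
\]
where the sum is over the faces of $\hat J$. Thus $f(A)\leq f(J)$.

The complement of $K=K'\cup A$ is $U'\setminus A$. If this is empty then $f(G)\leq f(K')$ and any triangular face serves as $U$. Otherwise it is connected. Indeed, a path in $U'$ cannot cross the strand in $J$, so whenever it enters $A$ it leaves by the same exposed rim, and it can be diverted along the outside of that rim. So we may prune $K$.

Suppose that $U'$ is an open disc. Then $K'$ and $K$ are connected. A simple closed curve in $U'\setminus A$ bounds a disc in $U'$, and this disc must then miss $K$. So $U'\setminus A$ is an open disc.

Suppose that $U'$ is balanced. If $J$ contains a face then the interiors of $K'$ and $A$ meet, and so the interior of $K$ is connected. If $J$ contains no face, take $B=C$ instead. Both rims are exposed, so $|C|=|D|=\ell$ and $f(C)=f(A)$. Now $K$ has the same interior as $K'$, and its complement $(U'\setminus A)\cup(A\setminus C)$ is connected.

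\medskip

\noindent\emph{Case 2: $J$ contains no strand.} Both rims are exposed, and each component of $J$ contains at most one pole. A cycle of $J$ bounds a disc in $A$, and this disc lies in $K'$ because $U'$ is connected. So the components of $J$ are contractible spaces.

If $J$ contains no face then its components are trees in which every vertex other than a pole has degree at least 2. Hence $J\subseteq Z$, and we may take $U=U'$.

If $J$ contains a face, take $B=(J\cap Z)\cup\Delta$, where $\Delta$ is a closed face of $A$, chosen to meet $J\cap Z$ if this set is nonempty. Let $c=\max\{1,|J\cap Z|\}$. There are at least $c$ components of $J$. Being planar, each has $f\geq 3$, and one that contains a face has $f\geq 6$. So
\[
f(B)=3c+3\leq f(J),\qquad \chi(B)=c\leq\chi(J).
\]
The complement of $K$ is obtained from the connected open set $U'\cup(A\setminus Z)$ by removing the triangle $\Delta$, which lies in this set except perhaps for one vertex. It is therefore connected, and we may prune $K$. If $U'$ is an open disc then so is $\M\setminus K$, since $\chi(\M\setminus K)\geq\chi(U')=1$. If $U'$ is balanced then the interior of $K'$, which meets $A$ and misses the rims, lies in $A$. The interior of $K$ is then the interior of $\Delta$.
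\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Section \ref{s:counts}, each of the three families is defined by the count $f(G)=\alpha$ and the inequalities \eqref{e:girth}, for a fixed $\beta$, imposed on the regions of one kind: balanced regions, open discs, or all regions. Put $L=\max\{1,\beta+2-3\chi(\M)\}$.

Let $G$ be a member of the family with sufficiently many vertices. By Lemmas \ref{l:tube} and \ref{l:taut} it contains a tube as above. Let $e$ be the contractible edge given by Lemma \ref{l:edge}. If $G/e$ is not in the family then it has a region $U'$ of the relevant kind with $f(\M\setminus U')\leq\beta-1$. By Lemma \ref{l:euler}, $|\partial U'|\leq L$. Proposition \ref{p:transfer} gives a region $U$ of $G$, of the same kind, with $f(U^c)\leq\beta-1$, which is a contradiction. So $G/e$ is in the family, and $G$ is not contraction-minimal.
\end{proof}

Lemmas \ref{l:tube}, \ref{l:taut} and \ref{l:edge} make no use of the inequalities \eqref{e:girth}, and so every sufficiently large $G\subset\M$ with $f(G)=\alpha$ has a contractible edge. For $\alpha=3\chi(\M)$ this is the Barnette-Edelson theorem.

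\begin{thebibliography}{99}

\bibitem{bar-ede-1} D. W. Barnette and A. L. Edelson, All orientable 2-manifolds have finitely many minimal triangulations, Israel J. Math. 62 (1988), 90--98.

\bibitem{bar-ede-2} D. W. Barnette and A. L. Edelson, All 2-manifolds have finitely many minimal triangulations, Israel J. Math. 67 (1989), 123--128.

\bibitem{cru-kit-pow} J. Cruickshank, D. Kitson and S. C. Power, The generic rigidity of triangulated spheres with blocks and holes, J. Combin. Theory Ser. B 122 (2017), 550--577.

\bibitem{del-fon-mes} V. Delecroix, O. Fontaine and A. de Mesmay, On the size of $k$-irreducible triangulations, arXiv:2603.20030, 2026.

\bibitem{gao-ric-sey} Z. Gao, R. B. Richter and P. D. Seymour, Irreducible triangulations of surfaces, J. Combin. Theory Ser. B 68 (1996), 206--217.

\bibitem{her-sal-tho} C. Hern\'andez-V\'elez, G. Salazar and R. Thomas, Nested cycles in large triangulations and crossing-critical graphs, J. Combin. Theory Ser. B 102 (2012), 86--92; arXiv:0911.4690.

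\bibitem{jor-woo} G. Joret and D. R. Wood, Irreducible triangulations are small, J. Combin. Theory Ser. B 100 (2010), 446--455.

\bibitem{juv-mal-moh} M. Juvan, A. Malni\v c and B. Mohar, Systems of curves on surfaces, J. Combin. Theory Ser. B 68 (1996), 7--22.

\bibitem{mal-ned} A. Malni\v c and R. Nedela, $k$-minimal triangulations of surfaces, Acta Math. Univ. Comenianae 64 (1995), 57--76.

\bibitem{moh-tho} B. Mohar and C. Thomassen, Graphs on Surfaces, Johns Hopkins University Press, Baltimore, 2001.

\bibitem{pow} S. C. Power, Partial triangulations of surfaces with girth constraints, arXiv:2309.10638, 2023.

\bibitem{whi} W. Whiteley, Vertex splitting in isostatic frameworks, Structural Topology 16 (1990), 23--30.

\end{thebibliography}

\end{document}
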